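# Critical CoHAs, Thom classes and vertex bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jindal, Kaubrys and Latyntsev proved that the cohomological Hall algebra (CoHA) of a quiver with potential is a vertex bialgebra, by reducing to Davison's localised bialgebra theorem. We give a short proof from the definitions. The Kontsevich–Soibelman shuffle formula holds for every potential, once its denominators are cleared and its numerator is read as a Thom class. The bialgebra identity is the restriction of this formula to block diagonal matrices. We also deduce Davison's identity and the comparison with Drinfeld's coproduct on ADE Yangians.

## 0. Introduction

Let $Q$ be a quiver with potential $W$, and let $T$ be a torus which rescales the arrows and fixes $W$. Consider the critical cohomology
$$A=\bigoplus_{d\in\mathbf N^{Q_0}}A_d,\qquad A_d=\mathrm H^*(\mathcal M_d,\varphi_{\operatorname{Tr}W}\mathbf Q)$$
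of the $T$-equivariant stacks of representations of $Q$. It has the Hall product $m$ of Kontsevich and Soibelman [KS]. It also has the vertex coproduct
$$\Delta(z)=\Psi(\mathrm{Ext},-z)\cdot\mathrm{act}_1^*\oplus^*,$$
defined by Jindal, Kaubrys and Latyntsev [JKL] after Joyce [Jo] and Liu [Li].

### 0.1. The bialgebra theorem

Our aim is a simple proof of the main theorem of [JKL].

**Theorem A** (Theorem 3.1.1; [JKL, §4.5]). *Let $Q$ be any quiver, symmetric or not, and assume the Künneth property (1.4). Then $A$ is a braided colocal vertex bialgebra. In particular*
$$\Delta(z)\circ m=(m\otimes m)\circ\beta_{23}(z)\circ(\Delta(z)\otimes\Delta(z)),$$
*where $\beta(z)$ is multiplication by $R(z)=\Psi(\sigma^*\mathrm{Ext}^\vee,z)/\Psi(\mathrm{Ext},z)$ followed by a signed swap.*

The sign twisted form is derived in §3.3, where we also make a small correction to its statement.

### 0.2. A shuffle formula with potential

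When $W=0$, elements of $A_d$ are symmetric polynomials in a set $I$ of variables, and by [KS]
$$m(u)(I)=\sum_{I=J\sqcup K}\frac{e_1(J,K)}{e_0(J,K)}\,u(J,K)$$
for certain Euler classes $e_0,e_1$. Theorem A is then an easy identity of rational functions, as explained in [Da1, §1.3]. The following formula lets us run the same computation for every $W$.

**Theorem B** (Theorem 2.2.1). *For any potential, in critical cohomology equivariant for the diagonal torus,*
$$V_I\cdot m(u)(I)=\sum_{I=J\sqcup K}\frac{V_I}{e_0(J,K)}\;\theta(J,K)\cdot u(J,K).$$
*Here $V_I$ is the Vandermonde polynomial, and $\theta(J,K)$ is a Thom class lifting $e_1(J,K)$ to cohomology with supports.*

The coefficients $V_I/e_0(J,K)$ are polynomials. The left side determines $m(u)$, even if $A_d$ has torsion. Finally, Thom classes pull back along all maps, so the formula can be restricted to block diagonal matrices term by term. This restriction is the whole proof of the bialgebra identity.

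### 0.3. Drinfeld's coproduct

For completeness, §4 derives the principal application in [JKL]. That section follows their argument in shorter notation.

**Corollary C** (Proposition 4.1.1, Theorem 4.2.2). *For symmetric $Q$, the extension of the sign twisted CoHA by the tautological ring is a vertex bialgebra. For a tripled ADE quiver it is $Y_\hbar(\mathfrak g)^{\ge0}$ with the deformed Drinfeld coproduct.*

### 0.4. Relation to earlier work

**0.4.1.** The proof in [JKL] compares localised and vertex coproducts, and then quotes the theorem that $A$ is a localised bialgebra ([Da1, Thm. 5.13], and [BD, Prop. 5.5] for general $T$). The difficulty lies in that theorem. The idea of passing to the diagonal torus and treating the critical CoHA as a shuffle algebra is Davison's [Da1, §4]. He does so after inverting Euler classes.

The most recent proof known to us is Hennecart's [He], which covers all reductive groups. It applies torus localisation on a flag variety, evaluates each fixed component by an excess intersection formula for critical cohomology, and undoes the localisation using the injectivity of an Euler class. Latyntsev [La], for $W=0$, and Liu [Li], in K-theory, also use torus localisation. Bu and Hennecart [BH] obtain a filtered version for sheaves by stratifying a Steinberg stack.

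**0.4.2.** We use none of these results, and we need no localisation theorem for critical cohomology. Its role is played by the classical Gysin formula for polynomials. The role of excess intersection is played by the fact that the Thom class of a zero section is the Euler class.

The ingredients are old. Clearing denominators with $V_I$ is the usual way to see that a shuffle product is a polynomial. The Thom class of a section is the localised top Chern class of [Fu, §14.1]. Checking a bialgebra axiom on labelled sets is familiar from the theory of species [AM]. What we have not found elsewhere is their combination in Theorem B.

## 1. Preliminaries

### 1.1. Quivers and alphabets

**1.1.1.** Put $k=\mathrm H^*(\mathrm BT)$, and let $t_\alpha\in k$ be the weight of the arrow $\alpha$. Tensor products are over $k$, and products of moduli stacks are over $\mathrm BT$. The Euler form is $\chi(d,d')=\sum_i d_id_i'-\sum_{\alpha:i\to j}d_id_j'$.

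An **alphabet** is a finite set $I=\bigsqcup_{i\in Q_0}I_i$, with dimension vector $|I|$. For $|I|=d$ set
$$X_I=\bigoplus_{\alpha:i\to j}\operatorname{Hom}(\mathbf C^{I_i},\mathbf C^{I_j}),\qquad \mathcal M_d=X_I/(G_I\times T),\qquad \mathcal N_I=X_I/(D_I\times T),$$
where $G_I=\prod_i\mathrm{GL}(\mathbf C^{I_i})$ and $D_I$ is its diagonal torus. Let $g_I:\mathcal N_I\to\mathcal M_d$ be the projection.

We have $\mathrm H^*(\mathcal N_I)=k[x_a:a\in I]$, and $\mathrm H^*(\mathcal M_d)$ consists of the polynomials $h(I)$ symmetric in each $I_i$. The **tautological ring** $H\subset\prod_d\mathrm H^*(\mathcal M_d)$ is the polynomial $k$-algebra on the power sums $p_{i,r}=\sum_{a\in I_i}x_a^r$, $r\ge0$. Writing $I+z$ for $I$ means replacing each $x_a$, $a\in I$, by $x_a+z$.

**1.1.2.** The two terms of the complex $\mathrm{Ext}$ on $\mathcal M_{|J|}\times\mathcal M_{|K|}$ have Euler classes
$$e_0(J,K)=\prod_i\prod_{a\in J_i,\,b\in K_i}(x_b-x_a),\qquad e_1(J,K)=\prod_{\alpha:i\to j}\ \prod_{a\in J_i,\,b\in K_j}(x_b-x_a+t_\alpha).$$
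Put $\zeta=e_1/e_0$. All three expressions are multiplicative in each argument under disjoint union, and are unchanged when both arguments are shifted by $z$. When only one argument is shifted, $e_0$ and $e_1$ have leading coefficient $\pm1$ in $z$. They are then invertible as Laurent series in $z^{-1}$.

For a bundle $E$ with Chern roots $y$, put $\Psi(E,z)=\prod(z+y)$, and extend multiplicatively to complexes. Then $\Psi(\mathrm{Ext},-z)=\zeta(J+z,K)^{-1}$ and $R(z)=R(J,K+z)$, where
$$R(J,K)=\prod_{\alpha:i\to j}\frac{\prod_{a\in J_i,\,b\in K_j}(x_b-x_a+t_\alpha)}{\prod_{a\in J_j,\,b\in K_i}(x_b-x_a-t_\alpha)}=(-1)^{\chi(|K|,|J|)}\frac{\zeta(J,K)}{\zeta(K,J)}.\tag{1.1}$$

### 1.2. Critical cohomology

**1.2.1.** For a quotient stack $\mathcal Y$ with a function $f$, write $\mathbb H(\mathcal Y)=\mathrm H^*(\mathcal Y,\varphi_f\mathbf Q)$, normalised so that $\varphi_0=\mathrm{id}$. It is a module over $\mathrm H^*(\mathcal Y)$. Below, $f$ is always $\operatorname{Tr}W$, summed over the factors of a product, and all maps respect these functions.

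We use the standard properties of $\varphi$ which already enter the definitions of $m$ and $\Delta(z)$; see [Da1, §2] and [Mas].

* **(V1)** A map $g$ gives a natural transformation $g^*\varphi_f\to\varphi_{fg}g^*$, compatible with composition and invertible for smooth $g$. This defines $g^*$ on $\mathbb H$. For proper $g$, the adjoint transformation $\varphi_fg_*\to g_*\varphi_{fg}$ is invertible. If the stacks are also smooth, $g_*$ on $\mathbb H$ is defined by applying $\varphi_f$ to the Gysin morphism of $g$.
* **(V2)** The Thom–Sebastiani isomorphism gives an external product $\boxtimes$. It is natural in the sheaves, associative, graded commutative, and compatible with pullback.

As usual for (V2), one either assumes that $0$ is the only critical value of $\operatorname{Tr}W$, or sums $\varphi$ over all critical values. The proofs are the same in both conventions.

**Lemma 1.2.2** (Leray–Hirsch). *Let $\mathcal Y$ be smooth and let $\pi:\mathcal Y'\to\mathcal Y$ be a fibre product of partial flag bundles. Choose $h_n\in\mathrm H^*(\mathcal Y')$ restricting to a homogeneous basis of the cohomology of each fibre. Then*
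$$\mathbb H(\mathcal Y')=\bigoplus_nh_n\cdot\pi^*\mathbb H(\mathcal Y),\qquad \pi_*(h\cdot\pi^*c)=\pi_*(h)\cdot c$$
*for $h\in\mathrm H^*(\mathcal Y')$ and $c\in\mathbb H(\mathcal Y)$, and each summand is a copy of $\mathbb H(\mathcal Y)$.*

*Proof.* A class $h$ is a morphism $\mathbf Q[-\deg h]\to\pi_*\mathbf Q$, and its composite with the Gysin morphism is $\pi_*(h)$. The sum of the morphisms $h_n$ is an isomorphism on stalks. Apply $\mathrm H^*(\mathcal Y,\varphi_f(-))$. ∎

### 1.3. Thom classes

Let $s$ be a section of a rank $n$ vector bundle $E$ on a smooth stack $\mathcal Y$, with zero locus $Z$. Pulling back the Thom class of $E$ along $s$ gives
$$\theta(s)\in\mathrm H^{2n}_Z(\mathcal Y)=\operatorname{Hom}(\mathbf Q_Z,\mathbf Q_{\mathcal Y}[2n]).$$
This class commutes with all pullbacks and is multiplicative in direct sums. It is the Euler class of $E$ if $s=0$. It is the Gysin morphism of $Z\hookrightarrow\mathcal Y$ if $s$ is transverse to zero.

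Applying $\varphi_f$ to $\theta=\theta(s)$ gives a map $\mathbb H(Z)\to\mathbb H(\mathcal Y)$, written $c\mapsto\theta\cdot c$. The transformations in (V1) and (V2) are natural in the sheaf, so
$$g^*(\theta\cdot c)=g^*\theta\cdot g^*c,\qquad(\theta\cdot c)\boxtimes(\theta'\cdot c')=(\theta\boxtimes\theta')\cdot(c\boxtimes c').\tag{1.2}$$
Here $g$ is arbitrary, and $g^*c\in\mathbb H(g^{-1}Z)$.

### 1.4. The product and the vertex coproduct

The stack of short exact sequences gives a correspondence
$$\mathcal M_{d_1}\times\mathcal M_{d_2}\xleftarrow{\ q\ }\mathrm{SES}\xrightarrow{\ p\ }\mathcal M_{d_1+d_2},\tag{1.3}$$
in which the subrepresentation has dimension $d_1$. The Hall product is $m=p_*q^*\circ\boxtimes$. It is associative and unital [KS].

As in [JKL], we assume the **Künneth property**, which is automatic for $T=1$:
$$\boxtimes:A_{d_1}\otimes A_{d_2}\xrightarrow{\ \sim\ }\mathbb H(\mathcal M_{d_1}\times\mathcal M_{d_2}).\tag{1.4}$$
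We label tensor factors by alphabets. Thus a polynomial symmetric in $J$ and in $K$ acts on $A_{|J|}\otimes A_{|K|}$.

Let $\ell$ be the universal line on $\mathrm B\mathbf G_m$ and $z=c_1(\ell)$. Pullback along $M\mapsto\ell\otimes M$ is $\mathrm{act}^*=\exp(z\partial)$, which defines the translation operator $\partial$. Let
$$\delta_z=\mathrm{act}_1^*\oplus^*:A\to(A\otimes A)[z]$$
be pullback along $(M',M'')\mapsto(\ell\otimes M')\oplus M''$. The vertex coproduct, with values in $(A\otimes A)((z^{-1}))$, and the braiding are
$$\Delta(z)=\frac{\delta_z}{\zeta(I'+z,I'')},\qquad\beta(z)=\sigma\circ\frac{\zeta(J,K+z)}{\zeta(K+z,J)}=(-1)^{\chi(|K|,|J|)}\,\sigma\circ R(z).\tag{1.5}$$
Here $(I',I'')$ labels the target of $\Delta(z)$, and $(J,K)$ labels the source of $\beta(z)$. The swap $\sigma$ carries the Koszul sign for the unshifted cohomological degree.

## 2. A shuffle formula for the critical CoHA

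### 2.1. The Vandermonde polynomial

Order $I$, and put
$$V_I=\prod_i\ \prod_{a<b\in I_i}(x_b-x_a).$$
It is divisible by $e_0(J,K)$ for every splitting $I=J\sqcup K$. For $c\in A$, let $c(I)\in\mathbb H(\mathcal N_I)$ be the pullback of its component in $A_{|I|}$. Define $v(I',I'')$ similarly for $v\in A\otimes A$.

**Lemma 2.1.1.** *The map $v\mapsto V_{I'}V_{I''}\cdot v(I',I'')$ is injective on $A_{|I'|}\otimes A_{|I''|}$.*

*Proof.* The map $g_{I'}\times g_{I''}$ is a bundle of affine spaces followed by a product $\pi$ of full flag bundles. Pullback along the first is bijective. The class $V_{I'}V_{I''}$ is the Euler class of the relative tangent bundle of $\pi$, so its pushforward is the Euler characteristic of a fibre. By (1.4) and Lemma 1.2.2,
$$\pi_*(V_{I'}V_{I''}\cdot\pi^*v)=\Big(\prod_i|I'_i|!\,|I''_i|!\Big)\,v.\qquad∎$$

### 2.2. The formula

Let $I=J\sqcup K$. The matrix block
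$$X_I\to\bigoplus_{\alpha:i\to j}\operatorname{Hom}(\mathbf C^{J_i},\mathbf C^{K_j})$$
is a section of a bundle on $\mathcal N_I$ with Euler class $e_1(J,K)$. Let $\theta(J,K)$ be its Thom class and $Z_{J,K}$ its zero locus.

On $Z_{J,K}$ the subspace $\mathbf C^J$ is a subrepresentation. Taking it and its quotient gives a map $Z_{J,K}\to\mathcal M_{|J|}\times\mathcal M_{|K|}$. For $u\in A\otimes A$, let $u(J,K)\in\mathbb H(Z_{J,K})$ be the pullback of the component of $u$ in $A_{|J|}\otimes A_{|K|}$.

**Theorem 2.2.1.** *For $u\in A\otimes A$, the following holds in $\mathbb H(\mathcal N_I)$:*
$$V_I\cdot m(u)(I)=\sum_{I=J\sqcup K}\frac{V_I}{e_0(J,K)}\;\theta(J,K)\cdot u(J,K).\tag{2.1}$$

*Proof.* We may take $u\in A_{d_1}\otimes A_{d_2}$ with $d_1+d_2=|I|$, and sum over $|J|=d_1$. Let $\pi:\mathcal G\to\mathcal M_{|I|}$ be the Grassmann bundle parametrising a representation $M$ with a graded subspace $S$ of dimension $d_1$.

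The maps $S_i\to M_j/S_j$ induced by the arrows form a section of a bundle on $\mathcal G$, with zero locus $\mathrm{SES}$. For fixed $S$ this section is a surjective linear map on $X_I$, so it is transverse. If $\theta$ is its Thom class, then
$$m(u)=\pi_*(\theta\cdot q^*u).$$

The choice $S=\mathbf C^J$ lifts $g_I$ to a map $g_{J,K}:\mathcal N_I\to\mathcal G$. By (1.2), $g_{J,K}^*(\theta\cdot q^*u)=\theta(J,K)\cdot u(J,K)$. It therefore suffices to prove, for all $\gamma\in\mathbb H(\mathcal G)$, that
$$V_I\cdot g_I^*\pi_*\gamma=\sum_{I=J\sqcup K}\frac{V_I}{e_0(J,K)}\;g_{J,K}^*\gamma.\tag{2.2}$$

An ordinary class $h\in\mathrm H^*(\mathcal G)$ is a polynomial in the Chern roots of $S$ and $M/S$. The classical Gysin formula for Grassmann bundles says that
$$\pi_*h=\sum_{I=J\sqcup K} \frac{h(J,K)}{e_0(J,K)};$$
see for instance [KS, Thm. 2] for a quiver without arrows. Multiply by $V_I$ to get an identity of polynomials, and let both sides act on $c(I)$, where $c\in A_{|I|}$. By Lemma 1.2.2, this gives (2.2) for $\gamma=h\cdot\pi^*c$, and such classes span $\mathbb H(\mathcal G)$. ∎

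## 3. The bialgebra theorem

### 3.1. Statement

**Theorem 3.1.1.** *Let $Q$ be any quiver with a $T$-invariant potential satisfying (1.4). Let $\epsilon:A\to A_0=k$ be the projection.*

1. ***Compatibility.*** *$\Delta(z)\circ m=(m\otimes m)\circ\beta_{23}(z)\circ(\Delta(z)\otimes\Delta(z))$. Also $\Delta(z)1=1\otimes1$, and $\epsilon$ is multiplicative.*
2. ***Cup products.*** *For $h\in\prod_d\mathrm H^*(\mathcal M_d)$,*
$$h\cdot m(u)=m\big(h(J\sqcup K)\cdot u\big),\qquad\Delta(z)(h\cdot c)=h\big((I'+z)\sqcup I''\big)\cdot\Delta(z)c.$$
3. ***Vertex coalgebra.*** *We have $(\epsilon\otimes1)\Delta(z)=1$, $(1\otimes\epsilon)\Delta(z)=\exp(z\partial)$, and*
$$\Delta(z)\partial=\Big(\frac d{dz}+1\otimes\partial\Big)\Delta(z),\qquad(\Delta(z)\otimes1)\Delta(w)=(1\otimes\Delta(w))\Delta(z+w).$$
4. ***Braided colocality.*** *$\Delta(z)=\beta(z)\,\Delta(-z)\exp(z\partial)$.*
5. ***The $R$-matrix.*** *The ring $H$ is a commutative, cocommutative holomorphic vertex bialgebra under $\delta_wh=h((I'+w)\sqcup I'')$, and*
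$$(\delta_w\otimes1)R(z)=R_{13}(z-w)R_{23}(z),\qquad(1\otimes\delta_w)R(z)=R_{12}(z+w)R_{13}(z).$$
*If $Q$ is symmetric, then $R(z)\in(H\otimes H)[[z^{-1}]]$.*

As usual, coassociativity means that both sides are expansions of the same fraction. In the language of [JKL, §4.5], the theorem says that $A$ is a vertex bialgebra in $\prod_d\mathrm H^*(\mathcal M_d)\text{-Mod}$, and in $H\text{-Mod}$ when $Q$ is symmetric.

### 3.2. Proof

**3.2.1. Cup products.** The first identity of (2) is the projection formula, since $p^*h=q^*h(J\sqcup K)$. The second holds because pullback respects cup products.

**3.2.2. Compatibility.** The statements about $1$ and $\epsilon$ follow from the grading by dimension vectors. Fix $u\in A\otimes A$ and put
$$v=\sigma_{23}(\delta_z\otimes\delta_z)u.$$
Let $I=I'\sqcup I''$, with $I'$ ordered first. The map defining $\delta_z$ lifts to
$$r:\mathrm B\mathbf G_m\times\mathcal N_{I'}\times\mathcal N_{I''}\to\mathcal N_I.$$
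We pull (2.1) back along $r$. On polynomials, $r^*$ shifts the letters of $I'$ by $z$, and we leave this shift implicit for the rest of §3.2.2.

A splitting $I=J\sqcup K$ is the same as a pair of splittings $I'=J'\sqcup K'$ and $I''=J''\sqcup K''$. The block from $J$ to $K$ is the direct sum of four smaller blocks. Those from $J'$ to $K''$ and from $J''$ to $K'$ vanish on block diagonal matrices, so their Thom classes become Euler classes:
$$r^*\theta(J,K)=e_1(J',K'')\,e_1(J'',K')\cdot\theta(J',K')\boxtimes\theta(J'',K'').\tag{3.1}$$
The preimage of $Z_{J,K}$ is $\mathrm B\mathbf G_m\times Z_{J',K'}\times Z_{J'',K''}$. On it, the subrepresentation is $(\ell\otimes\mathbf C^{J'})\oplus\mathbf C^{J''}$ and the quotient is $(\ell\otimes\mathbf C^{K'})\oplus\mathbf C^{K''}$. Hence $u(J,K)$ pulls back to $v(J',K',J'',K'')$.

Now set
$$\kappa=e_0(I',I'')\,\zeta(J',K'')\,\zeta(J'',K').$$
This is a polynomial, because $e_0(J',K'')\,e_0(J'',K')$ divides $e_0(I',I'')$. It is symmetric in each of the four alphabets, so it acts on $A^{\otimes4}[z]$. Using $V_I=V_{I'}V_{I''}\,e_0(I',I'')$, together with (1.2) and (3.1), the pullback of (2.1) reads
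$$\begin{aligned}&V_{I'}V_{I''}\;e_0(I',I'')\cdot(\delta_zm(u))(I',I'')\\&\qquad=\sum_{\substack{I'=J'\sqcup K'\\I''=J''\sqcup K''}}\frac{V_{I'}}{e_0(J',K')}\,\frac{V_{I''}}{e_0(J'',K'')}\,\big(\theta(J',K')\boxtimes\theta(J'',K'')\big)\cdot(\kappa v)(J',K',J'',K'').\end{aligned}$$
By the external product of (2.1) for $I'$ with (2.1) for $I''$, the right side is
$$V_{I'}V_{I''}\cdot\big((m\otimes m)(\kappa v)\big)(I',I'').$$
Lemma 2.1.1 lets us cancel $V_{I'}V_{I''}$. We obtain an identity polynomial in $z$:
$$e_0(I',I'')\cdot\delta_zm(u)=(m\otimes m)(\kappa v).\tag{3.2}$$

Divide by $e_1(I',I'')$, which passes through $m\otimes m$ by (2). The left side becomes $\Delta(z)m(u)$. On the right, multiplicativity of $\zeta$ gives
$$\frac{\kappa}{e_1(I',I'')}=\frac{\zeta(J',K'')\,\zeta(J'',K')}{\zeta(I',I'')}=\frac{\zeta(J'',K')}{\zeta(K',J'')}\cdot\frac1{\zeta(J',J'')}\cdot\frac1{\zeta(K',K'')}.$$
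By (1.5), these are the factors in $\beta_{23}(z)$ and in the two copies of $\Delta(z)$. This proves (1).

**3.2.3. The coalgebra axioms.** The counit identities hold because $\zeta=1$ when either alphabet is empty.

The variable $z$ enters $\Delta(z)$ only by translating the first factor, so $\frac d{dz}\Delta(z)=(\partial\otimes1)\Delta(z)$. Since $\zeta$ is invariant under simultaneous translation, $\Delta(z)\partial=(\partial\otimes1+1\otimes\partial)\Delta(z)$. These give the translation axiom.

Both $(\delta_z\otimes1)\delta_w$ and $(1\otimes\delta_w)\delta_{z+w}$ are pullback along
$$(M_1,M_2,M_3)\mapsto(\ell_z\otimes\ell_w\otimes M_1)\oplus(\ell_w\otimes M_2)\oplus M_3,$$
so they agree (see Remark 3.2.6). By (2), each side of the coassociativity identity is this map divided by
$$\zeta(I_1+z,I_2)\,\zeta(I_1+z+w,I_3)\,\zeta(I_2+w,I_3).$$
This proves (3).

Commutativity of direct sums gives $\sigma\,\delta_{-z}\exp(z\partial)=\delta_z$. Thus the right side of (4) is
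$$\frac{\zeta(I'',I'+z)}{\zeta(I'+z,I'')}\cdot\frac{\delta_z}{\zeta(I''-z,I')}=\Delta(z).$$

**3.2.4. The $R$-matrix.** Power sums are additive under disjoint union, and translation preserves their span. This gives the structure on $H$. The two hexagon relations hold because $R(J,K)$ is multiplicative in each argument and invariant under simultaneous translation.

If $Q$ is symmetric, the numerator and denominator in (1.1) have equally many factors. So $\log R(z)$ is a power series in $z^{-1}$ without constant term. Its coefficients are combinations of sums $\sum_{a,b}(x_b-x_a\pm t_\alpha)^n$, which lie in $H\otimes H$. This proves (5) and the theorem. ∎

**3.2.5. Remark.** Setting $z=0$ in (3.2) and then inverting the Euler classes gives Davison's identity for the localised coproduct $\zeta^{-1}\oplus^*$.

**3.2.6. Remark.** To read coassociativity in $A^{\otimes3}$, one needs $\boxtimes$ to be injective on three factors. This is implicit in [JKL], and it follows from (1.4).

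Indeed, suppose $u\in A_{d_1}\otimes A_{d_2}\otimes A_{d_3}$ has external product zero. Let $\iota=\theta\cdot q^*:A_{d_1}\otimes A_{d_2}\to\mathbb H(\mathcal G)$ be as in §2.2. By Lemma 1.2.2 and (1.4), $\mathbb H(\mathcal G)\otimes A_{d_3}=\mathbb H(\mathcal G\times\mathcal M_{d_3})$, so $(\iota\otimes1)u=0$. Pulling back to split extensions gives $e_1(I_1,I_2)u=0$. Hence $e_1(I_1+z,I_2)\,\mathrm{act}_1^*u=0$. The first factor has leading coefficient $\pm1$, so $u=0$.

### 3.3. Sign twists

**3.3.1.** On $A_{d_1}\otimes A_{d_2}$ the product has degree $-2\chi(d_1,d_2)$. The corresponding component of $\Delta(z)$ has the opposite degree, with $\deg z=2$. In [JKL], $A_d$ is shifted by $-\chi(d,d)$, which makes both maps degree preserving for their twisted tensor product. The shift replaces $\sigma$ by $\sigma'=(-1)^{\chi(d_1,d_1)\chi(d_2,d_2)}\sigma$. Thus on $A_{d_1}\otimes A_{d_2}$,
$$\beta(z)=(-1)^{\tau(d_2,d_1)}\sigma'R(z),\qquad\tau(d,d')=\chi(d,d)\chi(d',d')+\chi(d,d').$$

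Let $\psi$ be a bilinear form modulo $2$ with $\psi(d,d')+\psi(d',d)=\tau(d,d')$. One exists whenever $Q$ is symmetric. Put $m^\psi=m\circ(-1)^\psi$ and $\Delta^\psi(z)=(-1)^\psi\circ\Delta(z)$.

**Corollary 3.3.2.** *Theorem 3.1.1 holds for $A^\psi=(A,m^\psi,\Delta^\psi(z))$ with the braiding $\sigma'R(z)$.*

*Proof.* Write alphabets for their dimension vectors. On the summand labelled by $J',J'',K',K''$, the two sides of (1) acquire signs with exponents
$$\psi(J,K)+\psi(I',I'')\qquad\text{and}\qquad\psi(J',K')+\psi(J'',K'')+\psi(J',J'')+\psi(K',K'').$$
These differ by $\psi(J'',K')+\psi(K',J'')=\tau(K',J'')$, which cancels the sign in $\beta(z)$. The same cancellation occurs in (4). Bilinearity of $\psi$ preserves the other axioms. ∎

**3.3.3. Warning.** In [JKL, §4.4] the twist is written only on the product. It must be applied to the coproduct too. Otherwise, take $c,c'$ of dimensions $\delta_i\ne\delta_j$, where $\delta_i$ is the dimension vector of the vertex $i$. The $(\delta_i,\delta_j)$ component of (1) would read $(-1)^{\psi(\delta_i,\delta_j)}c\otimes c'=c\otimes c'$.

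## 4. Extended CoHAs and Drinfeld's coproduct

In this section $Q$ is symmetric. We use the twisted operations and drop $\psi$ from the notation.

### 4.1. Bosonisation

Regard elements of $A^{\mathrm{ext}}=A\otimes H$ as $A$-valued functions $F(L)$ of an extra alphabet $L$. The Majid–Radford formulas [Maj, Ra], in the vertex form of [JKL, §5], are
$$\begin{aligned}(F\cdot G)(L)&=m\big(F(K\sqcup L)\otimes G(L)\big),\\(\Delta^{\mathrm{ext}}(z)F)(L',L'')&=R(I'',L'+z)\cdot\Delta(z)F\big((L'+z)\sqcup L''\big).\end{aligned}\tag{4.1}$$
Here $K$ and $I''$ label the second copy of $A$.

**Proposition 4.1.1.** *These operations make $A^{\mathrm{ext}}$ a nonlocal vertex bialgebra for the braiding $\sigma'$.*

*Proof.* The unit, counit and translation axioms are checked as in §3.2.3. We use parts (1)–(3) of Theorem 3.1.1 for the rest.

Both bracketings of $F_1F_2F_3$ are the triple Hall product of $F_1(I_2\sqcup I_3\sqcup L)\otimes F_2(I_3\sqcup L)\otimes F_3(L)$.

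Both sides of coassociativity are the iterated coproduct of $F((L_1+z+w)\sqcup(L_2+w)\sqcup L_3)$, multiplied by
$$R(I_2,L_1+z)\,R(I_3,L_1+z+w)\,R(I_3,L_2+w).$$

Finally, leave the shift of singly primed alphabets implicit. Then $\Delta^{\mathrm{ext}}(FG)$ and $\Delta^{\mathrm{ext}}(F)\Delta^{\mathrm{ext}}(G)$ are both obtained by applying $(m\otimes m)\sigma'_{23}$ to a multiple of
$$\Delta(z)F(K'\sqcup K''\sqcup L'\sqcup L'')\otimes\Delta(z)G(L'\sqcup L'').$$
The multipliers are $R(J''\sqcup K'',L')\,R(J'',K')$ and $R(J'',K'\sqcup L')\,R(K'',L')$. They agree by multiplicativity of $R$. ∎

### 4.2. ADE Yangians

**4.2.1.** Let $Q$ be the triple of an ADE quiver $\Gamma$, with its cubic potential, and let $(c_{ij})$ be the Cartan matrix. Take complex coefficients, $k=\mathbf C[\hbar]$ and $\psi=\chi_\Gamma$. Give the loops weight $-\hbar$ and the other arrows weight $\hbar/2$. Then (1.4) holds by [Da2, Thm. 9.6], and $A_{\delta_i}=k[x]$.

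Let $\xi_{i,r},x^+_{i,r}$ be Drinfeld's generators of $Y_\hbar(\mathfrak g)^{\ge0}$, and put $\xi_i(u)=1+\hbar\sum_r\xi_{i,r}u^{-r-1}$. We quote the same earlier results as [JKL].

* **(Y1)** Multiplication identifies $Y_\hbar(\mathfrak g)^{\ge0}$ with $Y_\hbar(\mathfrak g)^{>0}\otimes k[\xi_{i,r}]$. The relations between the two factors are the coefficients, divided by $\hbar$, of
$$u[\xi_i(u),x^+_{j,s}]-[\xi_i(u),x^+_{j,s+1}]=\tfrac{\hbar c_{ij}}2\big(\xi_i(u)x^+_{j,s}+x^+_{j,s}\xi_i(u)\big).$$
* **(Y2)** The assignment $x^+_{i,r}\mapsto x^r\in A_{\delta_i}$ is an isomorphism of algebras $Y_\hbar(\mathfrak g)^{>0}\to A$. This combines [YZ1] and [SV] with dimensional reduction [RS, YZ3].
* **(Y3)** The deformed Drinfeld coproduct [GTW, §3] is the algebra map with $\xi_i(u)\mapsto\xi_i(u-z)\otimes\xi_i(u)$ and
$$x^+_{i,n}\mapsto\sum_p\binom npz^{n-p}x^+_{i,p}\otimes1+1\otimes x^+_{i,n}+\hbar\sum_{N\ge p\ge0}(-1)^{p+1}\binom Np\,\xi_{i,p}\otimes x^+_{i,n+N-p}\,z^{-N-1}.$$

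Define $\Phi_{i,r}\in H$ by
$$\Phi_i(u)=1+\hbar\sum_r\Phi_{i,r}u^{-r-1}=\prod_j\prod_{b\in L_j}\frac{u-x_b+\hbar c_{ij}/2}{u-x_b-\hbar c_{ij}/2}.$$

**Theorem 4.2.2** ([JKL, §6]; compare [YZ2]). *The map (Y2), together with $\xi_{i,r}\mapsto\Phi_{i,r}$, is an isomorphism of algebras $Y_\hbar(\mathfrak g)^{\ge0}\to A^{\mathrm{ext}}$. It takes the deformed Drinfeld coproduct to $\Delta^{\mathrm{ext}}(z)$.*

*Proof.* Expanding $\log\Phi_i(u)$ shows that $\Phi_{i,r}$ is $\sum_jc_{ij}p_{j,r}$ plus a polynomial in $\hbar$ and the $p_{j,s}$ with $s<r$. The Cartan matrix is invertible, so the $\Phi_{i,r}$ freely generate $H$. By (Y1) and (Y2) we get a linear bijection which is multiplicative on each tensor factor.

For $c\in A_{\delta_j}=k[x]$, formula (4.1) gives
$$\Phi_i(u)\cdot c=\Big(\frac{u-x+\hbar c_{ij}/2}{u-x-\hbar c_{ij}/2}\,c\Big)\cdot\Phi_i(u).$$
Taking $c=(u-x-\hbar c_{ij}/2)x^s$ yields the relation in (Y1). We may divide it by $\hbar$, since $A_{\delta_j}\otimes H$ is free over $k$. So the bijection is an algebra map.

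Both coproducts are algebra maps, so it remains to compare them on generators. If $I''$ is a single letter $x$ at the vertex $i$, then $R(I'',L'+z)=\Phi_i(x-z)(L')$ by (1.1). Hence
$$\Delta^{\mathrm{ext}}(z)\Phi_i(u)=\Phi_i(u-z)\otimes\Phi_i(u),$$
$$\Delta^{\mathrm{ext}}(z)x^n=(x+z)^n\otimes1+1\otimes x^n+\hbar\sum_{p\ge0}\Phi_{i,p}\otimes\frac{x^n}{(x-z)^{p+1}}.$$
Expanding in $z^{-1}$ gives (Y3). ∎
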